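\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Adaptive Triangular Meshing with Maximal Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two local replacement rules that adapt a maximal circle packing, one in which every gap has three sides, to an arbitrary local size function without moving distant circles. This solves an open problem from Eppstein's work on diamond-kite meshes. The circle centers form a mesh with sixteen triangle shapes and with angles between $18.8^\circ$ and $104.1^\circ$. Its size and total edge length are optimal to within a constant factor, and it can be built in linear time. If no bound on the shapes is required, every finite maximal packing of the sphere can be refined locally. In contrast, for almost every perturbation of a rhombic piece of the hexagonal packing, no replacement that keeps the boundary circles can remove even one circle.
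\end{abstract}

\section{Introduction}

A mesh for a finite element computation should have well-shaped elements, and should use small ones only where they are needed. Circle packings offer a way to get such meshes. If a packing is \emph{maximal}, meaning that all of its gaps are three-sided, then joining the centers of tangent circles gives a triangulation. The difficulty is that maximal packings are rigid. Their combinatorics determines their geometry, and changing the triangulation in one place typically moves circles everywhere.

Eppstein~\cite{Epp} overcame this difficulty for \emph{orthogonal} packings, which consist of two packings that cross at right angles. His diamond-kite meshes adapt to a size function by local replacements, have optimal size to within a constant factor, and have the centers of an orthogonal packing as their vertices. The gaps of these packings have up to six sides. He asked whether maximal packings have a similar scheme, in which the circle sizes in one region can be controlled without disturbing distant circles. This is a stronger requirement, as a maximal packing becomes an orthogonal one when the incircles of its triangles are added.

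We show that they do. Our scheme has the following properties.
\begin{itemize}
\item Every mesh it generates is the tangency graph of a maximal packing, and these meshes form a distributive lattice (Theorem~\ref{thm:lattice}).
\item A mesh obeying a given size function can be found in linear time. Each triangle depends only on the values of that function within a constant multiple of its own diameter (Theorem~\ref{thm:adapt}).
\item There are sixteen triangle shapes, with angles between $18.8^\circ$ and $104.1^\circ$, and the radii of tangent circles differ by a factor of at most $29/4$ (Theorem~\ref{thm:shape}).
\item The number of triangles and their total edge length are within a constant factor of optimal (Theorem~\ref{thm:size}).
\item The triangles can be colored with two colors (Theorem~\ref{thm:color}).
\end{itemize}
In two respects our meshes fall short of diamond-kite meshes. Their smallest angle is well below $60^\circ$, and they are fixed only by a weighted form of Laplacian smoothing.

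Our scheme, like Eppstein's, starts from one particular packing, and it is natural to want a scheme that starts from any. Section~\ref{sec:other} shows that this is impossible for packings with a boundary (Theorem~\ref{thm:frozen}). For finite packings of the sphere, local refinement is always possible, although we obtain no shape guarantee (Theorem~\ref{thm:sphere}).

\subsection{Related work}

We take the use of prerequisites and lower sets from~\cite{Epp}. The method for proving size optimality goes back to Bern, Eppstein, and Gilbert~\cite{BEG} and to Ruppert~\cite{Rup}. Other meshing algorithms based on circle packing~\cite{BE,BMR} allow four-sided gaps and use mesh vertices that are not circle centers. Brooks~\cite{Bro} showed that four-sided gaps can be filled by finitely many circles, but only after a small deformation of the whole packing. Connelly and Gortler~\cite{CG} carry out edge flips in maximal packings, again by a global motion. Maximal packings of the plane with a few fixed radii have been studied as \emph{compact packings}~\cite{Ken}. Some of these can be rearranged locally, but that does not change the scale of their circles.

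Our initial packing is assembled from the octahedral configurations studied by Guettler and Mallows~\cite{GM}. The doubling of right-angled polyhedra in Section~\ref{sec:other} is a standard operation; Kontorovich and Nakamura~\cite{KN}, for instance, use doubling to generate polyhedral packings. Theorem~\ref{thm:frozen} rests on recovering a triangulation from its boundary distances. Haslegrave~\cite{Has} does this among triangulations with interior degrees at least six. We need a comparison with triangulations of arbitrary degrees, so we give a direct argument.

\section{Splitting and joining}

A \emph{circle mesh} is a locally finite edge-to-edge triangulation with a circle centered at each vertex, such that the length of each edge is the sum of the radii at its ends. A circle mesh of the plane is a maximal packing. Indeed, each triangle contains three mutually tangent sectors around a three-sided gap, and the sectors at a vertex make up its whole disk. In particular, disks meet only if their centers are adjacent.

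We use coordinates $(x,y)$ for the Euclidean point $(x,\sqrt2\,y)$, and write $(x,y,r)$ for the circle of radius $r$ centered there. Two circles are then externally tangent when
\begin{equation}\label{eq:tan}
(x-x')^2+2(y-y')^2=(r+r')^2.
\end{equation}
The initial mesh $M_0$ has \emph{large}, \emph{medium}, and \emph{small} circles
\[
(2i+1,\,2j,\,1),\qquad (i+\tfrac12,\,2j+1,\,\tfrac12),\qquad (2i,\,2j\pm\tfrac47,\,\tfrac27),
\]
for all integers $i$ and $j$. Join consecutive centers on each line with integer $y$, and join each large center to the four nearest medium centers. This cuts the plane into triangles and trapezoids. Each trapezoid contains one small center, which we join to its four corners. On every edge, $(|x-x'|,|y-y'|,r+r')$ is proportional to $(1,0,1)$, $(1,2,3)$, $(7,4,9)$, or $(7,6,11)$, so \eqref{eq:tan} holds. The mesh is symmetric in every line on which $x$ or $y$ is a constant integer.

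Let $M_2$ be $M_0$ scaled by $1/2$ about the origin. The meshes $M_0$ and $M_2$ have the same circles on the lines with odd $y$, so we could exchange one for the other in an infinite horizontal band. To make this exchange local, we must be able to stop it partway along the band. Figure~\ref{fig:transition} shows how. Its circles are
\[
\begin{array}{llll}
A=(-1,0,1) & B=(1,0,1)/3 & C=(5,0,1)/6 & D=(3,0,1)/2\\
E=(7,2,1)/7 & F=(3,2,1)/4 & G=(1,2,1)/2 & H=(0,4,2)/7\\
I=(4,4,2)/11 & J=(5,2,1)/8 & K=(9,2,1)/11 & V=(2,8,4)/29\\
W=(14,20,4)/35 & X=(11,2,1)/16 & Y=(28,10,2)/35 & Z=(28,4,2)/29.
\end{array}
\]
Its 22 triangles are $BJI$, $IJF$, and those formed by joining $V$, $W$, $X$, $Y$, $Z$ to the sides of the quadrilaterals $ABIH$, $HIFG$, $BCKJ$, $JKEF$, $CDEK$, respectively. The circles $B,I$ are the inverses of $A,H$ in the circle $(1,0,1)$ of $M_0$, and $C,J,K$ are the inverses of $D,F,E$ in the circle $(\frac12,0,\frac12)$ of $M_2$.

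\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.4]
\foreach \nm/\px/\py/\pr/\pd in {A/-1/0/1/1,B/1/0/1/3,C/5/0/1/6,D/3/0/1/2,E/7/2/1/7,F/3/2/1/4,G/1/2/1/2,H/0/4/2/7,I/4/4/2/11,J/5/2/1/8,K/9/2/1/11,V/2/8/4/29,W/14/20/4/35,X/11/2/1/16,Y/28/10/2/35,Z/28/4/2/29}{
 \coordinate (\nm) at ({\px/\pd},{1.41421*\py/\pd});
 \begin{scope}
 \clip (-1.08,-0.1) rectangle (1.6,1.5);
 \draw[gray,fill=gray!12] (\nm) circle[radius={\pr/\pd}];
 \end{scope}}
\draw (A)--(D)--(E)--(F)--(G)--(H)--cycle;
\draw (H)--(I)--(B)--(J)--(I)--(F)--(J)--(K)--(C) (K)--(E);
\draw (A)--(V)--(I) (B)--(V)--(H) (H)--(W)--(F) (I)--(W)--(G)
 (B)--(X)--(K) (C)--(X)--(J) (J)--(Y)--(E) (K)--(Y)--(F)
 (C)--(Z)--(E) (D)--(Z)--(K);
\foreach \nm in {A,B,C,D,E,F,G,H,I,J,K,V,W,X,Y,Z}
 \node[circle,fill=white,inner sep=0.3pt] at (\nm) {\scriptsize$\nm$};
\end{tikzpicture}
\caption{The transition between $M_0$, which lies to the left of the path $AHG$, and $M_2$, which lies to the right of the path $DEFG$.}
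\label{fig:transition}
\end{figure}

\begin{lemma}
These triangles form a circle mesh of the polygon $ABCDEFGH$.
\end{lemma}

\begin{proof}
The table lists all 37 edges, grouped by the ratios $u:v:w$ of $|x-x'|$, $|y-y'|$, and $r+r'$. In each case $u^2+2v^2=w^2$.
\[
\begin{array}{ll@{\qquad}ll}
1:0:1 & AB,BC,CD,HW,EY & 31:8:33 & AV,DZ\\
1:2:3 & FG,FJ,JX & 23:24:41 & BV,CZ\\
7:4:9 & AH,DE,HI,EK & 7:30:43 & HV,EZ,GW,FY\\
7:6:11 & GH,EF,BJ,CX & 47:14:51 & IV,KZ\\
1:12:17 & BI,CK & 49:10:51 & FW,JY\\
17:6:19 & FI,JK,BX & 7:40:57 & IW,KY\\
23:10:27 & IJ,KX
\end{array}
\]
The coordinates show that $BJI$, $IJF$, and each triangle formed by a directed side of a listed quadrilateral and its center are counterclockwise. The interior edges cancel in pairs, so the boundaries of the triangles sum to the boundary of the polygon. This polygon is simple, as it consists of a horizontal segment and an $x$-monotone path above it. By comparing winding numbers, the triangles tile it.
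\end{proof}

The path $AHG$ and its circles belong to $M_0$, and the path $DEFG$ and its circles belong to $M_2$. In the rectangle $[-1,2]\times[0,1]$, take $M_0$ to the left of the first path, $M_2$ to the right of the second, and the transition between them. Extend this pattern to the plane by repeated reflection in the sides of the rectangle. The top and bottom sides run along mesh edges, and the left and right sides lie on symmetry axes of $M_0$ and $M_2$ respectively. So the result is a circle mesh, which we call $M_1$.

Next we define two tilings of the plane by closed polygons, called \emph{cells}. For both, we cut along the lines with odd $y$. We then cut along all translates by $(6i,2j)$ of one of the following paths:
\begin{align*}
\text{stage 0:}\quad&(-\tfrac12,-1),\ (-1,0),\ (-\tfrac12,1);\\
\text{stage 1:}\quad&(\tfrac32,-1),\ (\tfrac54,-\tfrac12),\ (\tfrac32,0),\ (\tfrac54,\tfrac12),\ (\tfrac32,1).
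\end{align*}
The first path lies where $M_1$ agrees with $M_0$, and the second lies where $M_1$ agrees with $M_2$. Our two rules are the \emph{split}, which replaces $M_0$ by $M_1$ in a cell of stage~0, and the \emph{join}, which replaces $M_1$ by $M_2$ in a cell of stage~1. A split turns two large circles into a short stretch of the finer packing, with transitions at both ends. A join connects two such stretches.

For every $n\ge0$, define $M_{n+2}$ and the cells of stage $n+2$ by scaling $M_n$ and the cells of stage $n$ by $1/2$. Put $h_n=2^{-\lfloor n/2\rfloor}$. The following facts can be read from the construction.
\begin{itemize}
\item The edges and circles on the boundary of a cell of stage $n$ are common to $M_n$ and $M_{n+1}$. Each of these meshes has a bounded number of triangles in the cell.
\item A cell of stage $n$ has area $12\sqrt2\,h_n^2$ and diameter less than $7h_n$.
\item The longest side of a triangle of $M_n$ is at most $2h_n$, and at least $(\frac18+\frac1{11})h_n>h_n/5$.
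\end{itemize}
To \emph{refine} a cell of stage $n$ is to replace $M_n$ by $M_{n+1}$ inside it. This is a scaled split or join, and it changes no circle centered on the boundary of the cell or outside it.

\section{Adaptation to a size function}

\subsection{Prerequisites and the lattice of refinements}

The \emph{prerequisites} of a cell of stage $n\ge1$ are the cells of stage $n-1$ whose interiors meet its interior. A set $L$ of cells is a \emph{lower set} if it contains the prerequisites of all its members. For a finite lower set $L$, let $M(L)$ consist of the triangles $t$ of $M_n$, over all $n$, such that
\begin{enumerate}
\item either $n=0$ or the cell of stage $n-1$ containing $t$ is in $L$, and
\item the cell of stage $n$ containing $t$ is not in $L$.
\end{enumerate}
We call $n$ the stage of $t$ in $M(L)$.

\begin{theorem}\label{thm:lattice}
For every finite lower set $L$, $M(L)$ is the mesh of a maximal circle packing. It is obtained from $M_0$ by refining the cells of $L$ in any order that respects prerequisites. Distinct lower sets give distinct meshes, so the meshes form a distributive lattice under union and intersection of lower sets.
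\end{theorem}

\begin{proof}
We have $M(\emptyset)=M_0$. Suppose that $M(L)$ is a circle mesh, and that $c\notin L$ is a cell of stage $n$ whose prerequisites are in $L$. All triangles of $M_n$ in $c$ are then in $M(L)$. No cell of stage $n+1$ that overlaps $c$ is in $L$, because $c$ is one of its prerequisites. So adding $c$ to $L$ removes exactly the triangles of $M_n$ in $c$, and inserts exactly those of $M_{n+1}$. The two sets have the same boundary edges and circles, so the result is a circle mesh. The first two claims follow by induction.

If $L\ne L'$, take a cell $c$ of least stage $n$ in just one of them, say $L$. In $c$, the mesh $M(L')$ agrees with $M_n$, while $M(L)$ has only triangles of later stages. If $n$ is even, $M_n$ has an edge of length $2h_n$ in $c$, and no later mesh has so long an edge. If $n$ is odd, $M_n$ has a circle of radius $h_n$ in $c$, and no later mesh has so large a circle. Since a triangle determines its three radii, $M(L)\ne M(L')$.
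\end{proof}

\subsection{Local size functions}

Let $\Omega$ be a square and let $\sigma$ be a function on $\Omega$ with positive infimum. A mesh \emph{obeys} $\sigma$ if every element containing a point $q\in\Omega$ has sides of length at most $\sigma(q)$. We assume that $\sigma$ is at most twice the side of $\Omega$, and choose units so that this side is at least $1$ and $\sigma\le2$.

Call a cell of stage $n$ \emph{oversized} if it contains a point $q\in\Omega$ with $\sigma(q)<2h_n$. As in~\cite{Epp}, we assume that this can be tested in constant time. Let $L_\sigma$ be the smallest lower set containing all oversized cells. It is finite. Write $M_\sigma=M(L_\sigma)$, and call a triangle of $M_\sigma$ \emph{relevant} if it meets $\Omega$ or has positive stage. All other triangles are left over from $M_0$ and need not be stored.

\begin{theorem}\label{thm:adapt}
The mesh $M_\sigma$ obeys $\sigma$, and its relevant triangles can be listed in time $O(|L_\sigma|+\operatorname{area}\Omega)$. If $t$ is a triangle of $M_\sigma$ with longest side $\ell$, and $\sigma'$ agrees with $\sigma$ within distance $210\,\ell$ of $t$, then $t$ and its three circles also belong to $M_{\sigma'}$.
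\end{theorem}

\begin{proof}
A triangle of stage $n$ has sides at most $2h_n$ and lies in a cell of stage $n$ that is not oversized. So $M_\sigma$ obeys $\sigma$.

Every oversized cell of positive stage has an oversized prerequisite. We can therefore find all oversized cells in one pass through increasing stages, and add their prerequisites in a second pass through decreasing stages. Index the cells of each stage by their translation parameters $(i,j)$. Overlap between consecutive stages is described by a fixed finite set of maps $(i,j)\mapsto(i+a,j+b)$ or $(i,j)\mapsto(2i+a,2j+b)$. These preserve lexicographic order. Hence both passes, and the tests in the definition of $M(L)$, take linear time by merging sorted lists.

A cell $c$ of stage $n$ is in $L_\sigma$ exactly when it begins a chain of overlapping cells, of stages $n,n+1,\dots$, that ends in an oversized cell. Every point of such a chain is within distance
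\begin{equation}\label{eq:reach}
d_n=7\sum_{m\ge n}h_m\le28h_n
\end{equation}
of every point of $c$. The presence of a triangle $t$ at stage $n$ is decided by the cells of stages $n-1$ and $n$ that contain it. It thus depends only on $\sigma$ within distance $14h_n+d_n\le42h_n<210\,\ell$ of $t$.
\end{proof}

Each split or join increases the number of triangles, so the running time is linear in the size of the output.

\subsection{Changing size functions}

Both rules are reversible. When $\sigma$ changes to $\sigma'$, we undo the cells of $L_\sigma\setminus L_{\sigma'}$ in decreasing order of stage, and then refine those of $L_{\sigma'}\setminus L_\sigma$ in increasing order. Every intermediate set is a lower set, so every intermediate packing is maximal. The number of steps is linear in the sizes of the two meshes.

\section{Properties}

\subsection{Element shapes}

\begin{theorem}\label{thm:shape}
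Every triangle of $M(L)$ is similar to one of sixteen triangles. Its angles lie between $2\arctan(2\sqrt2/17)>18.8^\circ$ and $2\arctan(29\sqrt2/32)<104.1^\circ$. The radii of tangent circles differ by a factor of at most $29/4$.
\end{theorem}

\begin{proof}
A triangle's shape is determined by the ratios of the curvatures (inverse radii) of its circles. These are as follows.
\[
\begin{array}{lllll}
\text{in }M_0: & (1,2,2) & (2,2,7) & (2,4,7) & (4,4,7)\\
\text{around }V\text{ or }Z: & (4,12,29) & (12,22,29) & (14,22,29) & (4,14,29)\\
\text{around }W\text{ or }Y: & (14,22,35) & (16,22,35) & (8,16,35) & (8,14,35)\\
\text{around }X: & (3,6,16) & (6,11,16) & (8,11,16) & (3,8,16)
\end{array}
\]
The triangles $BJI$ and $IJF$ repeat $(6,11,16)$ and $(8,11,16)$. For curvatures $(a,b,c)$, the angle at the first vertex is $2\arctan(a/\sqrt{ab+bc+ca})$. The minimum over the table occurs in $(4,14,29)$ and the maximum in $(4,12,29)$.
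\end{proof}

\subsection{Optimality of size and length}

We compare $M_\sigma$ with edge-to-edge meshes of a simple polygon containing $\Omega$ by triangles or convex quadrilaterals. \emph{Bounded aspect ratio} means that angles are bounded away from $0$ and $\pi$, and that the sides of each element have bounded ratios.

\begin{theorem}\label{thm:size}
The number and total edge length of the relevant triangles of $M_\sigma$ are at most a constant times those of any mesh of bounded aspect ratio that obeys $\sigma$. The constant depends only on the aspect ratio bound.
\end{theorem}

\begin{proof}
For $s=1,2$, put
\[
\hat\sigma(p)=\inf_{q\in\Omega}\bigl(\sigma(q)+|p-q|\bigr),\qquad \Phi_s=\int_\Omega\hat\sigma(p)^{-s}\,dp,
\]
with Euclidean distance and area. Let $\ell_t$ be the longest side of $t$. We compare $\Phi_s$ with $\sum_t\ell_t^{2-s}$, which counts triangles when $s=2$ and measures edge length, up to a constant factor, when $s=1$.

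Take a competing mesh and cut its quadrilaterals along diagonals. The result obeys $2\sigma$. Its degrees are bounded, so edges with a common endpoint have comparable lengths. Assign to each vertex the length of its longest edge, and interpolate linearly. This gives a function $g$ that has bounded gradient and is comparable to $\ell_t$ on each triangle $t$. As $\Omega$ is convex, $g(p)\le g(q)+O(|p-q|)$ for all $p,q\in\Omega$, and so $g=O(\hat\sigma)$. Each triangle therefore contributes $O(\ell_t^{2-s})$ to $\Phi_s$. Thus $\Phi_s=O(\sum_t\ell_t^{2-s})$ for the competing mesh.

Now let $c\in L_\sigma$ have stage $n=n(c)$. By~\eqref{eq:reach}, some $q\in\Omega$ within distance $28h_n$ of $c$ has $\sigma(q)<2h_n$. Let $U_c$ be the part of $\Omega$ within distance $h_n$ of $q$. It has area at least $h_n^2/2$, and $\hat\sigma\le3h_n$ on it. By the area and diameter bounds on cells, each point lies in a bounded number of the sets $U_c$ of each stage. Therefore
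\[
\sum_{c\in L_\sigma}h_{n(c)}^{2-s}
\le2\sum_{c\in L_\sigma}\int_{U_c}h_{n(c)}^{-s}\,dp
=O\Bigl(\int_\Omega\ \sum_{n:\,3h_n\ge\hat\sigma(p)}h_n^{-s}\,dp\Bigr)=O(\Phi_s).
\]
Refining $c$ creates a bounded number of triangles, each with sides at most $2h_{n(c)}$. The triangles of $M_0$ that meet $\Omega$ contribute a further $O(\operatorname{area}\Omega)$, which is $O(\Phi_s)$ because $\hat\sigma\le2$. So $\sum_t\ell_t^{2-s}=O(\Phi_s)$ for the relevant triangles.
\end{proof}

\subsection{Coloring}

\begin{theorem}\label{thm:color}
Every vertex of $M(L)$ has even degree. Consequently its triangles can be properly colored with two colors, and its vertices with three.
\end{theorem}

\begin{proof}
The degrees in $M_0$ are $10$, $6$, and $4$. In $M_1$, vertices with integer $y$ have even degree by symmetry. The vertices $V,\dots,Z$ have degree four, $E,H,I,J,K$ have degree six, and $F$ has degree eight. Apart from mirror images of these, all other vertices have their degrees from $M_2$. So every $M_n$ has even degrees.

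It remains to show that refining a cell changes the degree of each of its boundary vertices by an even number. A vertex on the horizontal axis of the cell has an even number of triangles in the cell, by symmetry. The other vertices of the two cutting paths keep the same triangles. Every remaining boundary vertex is on the top or bottom of the cell, and has three or five triangles in the cell both before and after. The two colorings are the standard ones for an even triangulation of the plane.
\end{proof}

\subsection{Orthogonal packings and smoothing}

Several further properties hold for all circle meshes~\cite{Dub,GJN}. The incircle of each triangle crosses its three circles at right angles, at their points of tangency. The ends of an edge and the two neighboring incenters thus form a convex quadrilateral with perpendicular diagonals. In our case these quadrilaterals have finitely many shapes. So we also obtain a graded quadrilateral mesh on the centers of an orthogonal packing, as in~\cite{Epp}, but now with one of the two packings maximal.

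The incenters form a dual mesh, in which each edge $e^*$ crosses its edge $e$ at right angles. Since the dual polygon around a vertex closes up, each vertex is the average of its neighbors with weights $|e^*|/|e|$. The weights are needed: the neighbors of $(0,\frac47)$ in $M_0$ have centroid $(0,\frac12)$.

\subsection{Finite packings}\label{sec:finite}

Our packings can be closed up so that their tangency graphs are finite maximal planar graphs. Choose a power of two $w\ge4$ such that all cells of $L$ lie in $|x|,|y|\le w-2$. Keep the circles with centers in $|x|<w$, $|y|\le w$. Add the half-planes $x\ge w$ and $x\le-w$, viewed as disks on the Riemann sphere that are tangent at infinity. Their boundary lines bisect trapezoids of $M_0$, leaving three-sided gaps.

The top row now consists of $w$ unit circles. Above it, stack rows of radii $2,4,\dots,w$, placing each on the previous one as a large row of $M_0$ sits on a medium row. Put a small circle in each complete trapezoid. The last row is a single circle, which bounds a three-sided gap with the two half-planes. Doing the same at the bottom completes the packing.

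\section{Other initial packings}\label{sec:other}

\subsection{Packings of the sphere}

In this subsection, sizes are measured on the sphere.

\begin{theorem}\label{thm:sphere}
Let $P$ be a finite maximal packing of the sphere with at least four disks, let $U$ be any set, and let $\varepsilon>0$. There is a finite maximal packing in which every disk that meets $U$ has radius less than $\varepsilon$, and which contains every disk of $P$ that misses $U$. It also retains every gap of $P$ that, together with its three disks, misses $U$.
\end{theorem}

\begin{proof}
We use a standard correspondence~\cite{Pur,Thu}. Each gap lies in a \emph{dual disk}, whose boundary passes through its corners. Remove from hyperbolic 3-space the half-spaces over the disks of $P$ (the \emph{primal} disks) and over the dual disks. What remains is a right-angled ideal polyhedron $\Pi$. The reflections in its faces generate a discrete group, whose mirrors form a locally finite family of planes. Conversely, the faces of a right-angled ideal polyhedron can be colored alternately primal and dual. The primal disks then form a packing with one gap in each dual disk.

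To \emph{double} $\Pi$ at a disk is to replace it by its union with its reflection in the corresponding face. The result is again a right-angled ideal polyhedron bounded by mirrors of the original group. The chosen disk disappears and all others remain. Those not orthogonal to it acquire mirror images inside it, of the same color.

Call a gap \emph{fillable} if finitely many disks can be placed in it so as to leave only three-sided gaps. We claim that doubling keeps all gaps fillable. After doubling at a dual disk, every gap is an old gap or the reflection of one. After doubling at a primal disk, there are also gaps formed by merging an old gap with its reflection. Fill the old gap and reflect the filling. The only gaps left that are not three-sided are unions of a three-sided gap with its reflection in one side. All three-sided gaps with a marked side are M\"obius equivalent. So each such union is equivalent to the gap in a trapezoid of $M_0$, whose halves appeared in Section~\ref{sec:finite}. One small circle fills it, which proves the claim.

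Now double repeatedly, at any primal or dual disk that meets $U$ and has radius at least $\varepsilon$. Each such disk lies in one of the original disks, so its radius is bounded away from both $0$ and $\pi$. Its plane therefore meets a fixed compact set, and only finitely many mirrors do so. Once used, a mirror cuts the interior of the polyhedron and is never a face again. Hence the process stops.

Finally, fill all gaps with more than three sides. A filling disk that meets $U$ lies in a dual disk that meets $U$, so its radius is less than $\varepsilon$. No disk missing $U$ was removed. A gap of $P$ changes only if we double at one of its three disks or at its dual disk, and the dual disk is covered by the gap and those three disks.
\end{proof}

\subsection{Packings that cannot be refined}

The last proof copies the entire packing into a disk, and so depends on the packing having no boundary. We now show that some such hypothesis is needed.

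Let $T$ be a finite simplicial triangulation of a disk. By the boundary value theorem for circle packings~\cite[Chapter~11]{Ste}, any positive radii at its boundary vertices extend uniquely to the interior so that the triangles with sides $r_u+r_v$ have angle sum $2\pi$ at every interior vertex. In logarithmic radii, the Jacobian of these equations is a Dirichlet Laplacian with positive edge weights, which is invertible. So the interior radii are real-analytic functions of the boundary radii. The same is then true of the angle sums at the boundary vertices. We call this map, from boundary radii to boundary angle sums, the \emph{response} of $T$.

\begin{lemma}\label{lem:dist}
If $T$ and $T'$ have the same boundary cycle and the same response, then any two boundary vertices have the same graph distance in $T$ as in $T'$.
\end{lemma}

\begin{proof}
A shortest path can be cut at its boundary vertices. By symmetry, it is therefore enough to take a path of length $\ell$ through the interior of $T$, with ends $a,b$ on the boundary, and to find a walk from $a$ to $b$ of length at most $\ell$ in $T'$. We may assume that $a$ and $b$ are not consecutive on the boundary.

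Let $\alpha$ be a boundary arc from $a$ to $b$, with $k$ vertices. Give these vertices radius $\rho>1$, and give the other boundary vertices radius $1$. Let $\Theta(\rho)$ be the total angle at the vertices of $\alpha$, which is the same in $T$ and $T'$. In $T$, the path and $\alpha$ bound a disk with some number $m$ of interior vertices and with $2m+k+\ell-3$ triangles. The angles of these triangles total at most $\Theta+2\pi(m+\ell-1)$. Hence
\begin{equation}\label{eq:lower}
\Theta(\rho)\ge\pi(k-\ell-1).
\end{equation}

Let $T'$ have $N$ vertices. Some open subinterval of $(1,\rho)$, with ends in ratio $\rho^{1/(N+1)}$, contains none of their radii. Let $S$ be the set of vertices with radii above this interval. The boundary vertices in $S$ are exactly those of $\alpha$. In a triangle with radii $r,r',r''$, the angle $\theta$ at the first vertex satisfies
\[
\sin^2\frac\theta2=\frac{r'r''}{(r+r')(r+r'')}\le\frac{r'}{r}.
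\]
So, as $\rho\to\infty$, a triangle with a vertex outside $S$ has angle $o(1)$ at each vertex in $S$. If $\tau$ triangles have all their vertices in $S$, then summing the angles at $S$ gives
\[
\Theta(\rho)+2\pi(|S|-k)=\pi\tau+o(1).
\]

Consider a component of the plane graph induced by $S$. Suppose it has $v$ vertices, $e$ edges, $t$ triangles of $T'$, $f$ other bounded faces, and an outer boundary walk of length $w$. Then $v-e+t+f=1$ and $2e\ge3t+3f+w$, so $t-2v\le-w-2$. For the component containing $\alpha$, the outer walk consists of $\alpha$ and a walk between $a$ and $b$, of some length $\ell'$. Thus $w=k-1+\ell'$ for this component. Summing over all components gives $\tau-2|S|\le-k-\ell'-1$, and so
\[
\Theta(\rho)\le\pi(k-\ell'-1)+o(1).
\]
For large $\rho$, comparison with~\eqref{eq:lower} gives $\ell'\le\ell$.
\end{proof}

Let $T_n$ be the rhombus of the triangular lattice with vertices $(i,j)$, $0\le i,j\le n$, and edges in the directions $(1,0)$, $(0,1)$, and $(1,-1)$. With unit boundary radii it gives a piece of the hexagonal packing. All nearby boundary radii also give circle meshes of simple polygons.

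\begin{theorem}\label{thm:frozen}
For every $n$, and for all boundary radii outside a set of measure zero, the following holds. If $T_n$ with these radii is a circle mesh of a simple polygon, then every circle mesh of that polygon with the same boundary circles contains all of its circles and edges. Thus the only possible replacements insert circles into existing gaps.
\end{theorem}

\begin{proof}
There are countably many triangulations $T'$ with the same boundary cycle as $T_n$. If the response of $T'$ is not identical to that of $T_n$, then by analyticity the two agree only on a set of measure zero. Discard all these sets. A second mesh $T'$ of the same polygon has the same boundary angles, so its response is identical to that of $T_n$. By Lemma~\ref{lem:dist}, boundary vertices that differ by $(a,b)$ are at distance $\max(|a|,|b|,|a+b|)$ in $T'$.

In $T'$, choose shortest paths $R_j$ from $(0,j)$ to $(n,j)$ and $Q_i$ from $(i,0)$ to $(i,n)$, using the sides of the rhombus for the indices $0$ and $n$. All have length $n$. If $R_j$ and $R_{j'}$ met, with $j<j'$, then exchanging their tails would give two walks of total length $2n$. This is impossible, since their ends are at distances $n+j'-j$ and $n$. So the $R_j$ are disjoint, and likewise the $Q_i$.

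By planarity, $R_j$ reaches $Q_0,\dots,Q_n$ in that order. It has only $n+1$ vertices, so it meets each $Q_i$ in one vertex $p_{i,j}$, and these vertices are consecutive on $R_j$. In the same way they are consecutive on $Q_i$.

Next take two boundary vertices $(i,j)$ and $(i+a,j-a)$ at the ends of a diagonal line of $T_n$. A shortest path between them in $T'$ has $a+1$ vertices. It must reach $Q_i,\dots,Q_{i+a}$ in order, and also $R_j,\dots,R_{j-a}$ in order. Its vertices are therefore $p_{i,j},p_{i+1,j-1},\dots,p_{i+a,j-a}$.

Thus $T'$ contains a copy of $T_n$ with the same boundary. The plane embedding of $T_n$ with this outer cycle is unique, so the copy is itself a circle mesh of the polygon. By uniqueness in the boundary value theorem, its circles are the original ones.
\end{proof}

For $n\ge2$ the exceptional set contains the hexagonal packing itself. There, a unit circle can be replaced by seven circles of radius $1/3$, together with one circle in each of the six four-sided gaps that result.

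\section{Conclusions}

Two replacement rules suffice to adapt a maximal circle packing to any size function. The resulting meshes have finitely many element shapes and optimal size to within a constant factor, and distant circles stay exactly where they were. Theorem~\ref{thm:frozen} shows that such rules depend on coincidences that a generic packing lacks.

Several questions remain. We do not know whether Theorem~\ref{thm:sphere} holds with a shape bound depending only on the initial packing, or whether the hexagonal packing has a scheme with bounded shapes. We have not shown that our angles are the best possible, and a scheme with only acute triangles would be of particular interest. Finally, like diamond-kite meshes, our meshes do not conform to a prescribed polygonal boundary.

\end{document}
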